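\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\newtheorem{assu}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Etop}{E_{\mathrm{top}}}
\DeclareMathOperator{\ind}{ind}

\title[Splitting Floer spectra of divisor complements]{Splitting Floer spectra of ample divisor complements, one intersection at a time}
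\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blakey's theorem that the Floer homotopy type of an ample smooth divisor complement splits when the spectral Gromov--Witten obstruction vanishes. The proof uses only curves that meet the divisor at most once. As in Blakey's argument, the obstruction has to vanish together with certain twists of it by vector bundles. We make this explicit, and say when it is a condition on a single class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $D$ be an ample smooth divisor in a smooth complex projective variety $M$, and let $X=M-D$. Seidel \cite{Sei02} proposed that the symplectic cohomology of $X$ is governed by the topology of $(M,D)$ and by rational curves in $M$. Diogo--Lisi \cite{DL19} and Ganatra--Pomerleano \cite{GP20,GP21} proved results of this kind. In the latter work, Floer cochains are filtered by winding number around $D$, and the associated graded is computed topologically.

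Blakey \cite{Bla26} lifted this picture to the Floer homotopy type of Cohen--Jones--Segal \cite{CJS95} and Large \cite{Lar21}. His main theorem splits the filtration when a bordism class of relative spheres vanishes. Blakey--Porcelli \cite{BP26} invoke the same argument over $MU$, and we know of no other proof. That argument treats the $k$-th step of the filtration with thimbles that meet $D$ in $k$ points, and its difficulty comes from simultaneous bubbling at those points. Here we show that one point is enough.

\subsection{Main result}
\begin{assu}\label{assu}
The variety $M$ is smooth and projective of dimension $n$, and $D$ is an ample smooth divisor. Put $\cL_l=\mathcal O_M(lD)$. We are given integers $d\geq0$, $m$ and $n_\nu$, finitely many oriented real bundles $F_\nu\to M$ with spin structures over $X$, and a complex isomorphism
\begin{equation}\label{eq:assu}
TM\oplus\uC^d\oplus\cL_m\cong\bigoplus_\nu F_\nu\otimes_\R\cL_{n_\nu}.
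\end{equation}
\end{assu}

The canonical section $s_D$ trivializes $\cL_1$ over $X$. Hence $\Lambda=\bigoplus_\nu F_\nu$ is a stable polarization of $X$, and it defines a Floer homotopy type $\fF^\Lambda$. Write $S$ for the normal circle bundle of $D$ and $\fD$ for Spanier--Whitehead duality. Set
\[
V_0=\Lambda-\uR^{d+1},\qquad W=\sum_\nu 2n_\nu F_\nu-\uR^{2m+2},\qquad V_k=V_0+kW.
\]

\begin{rem}
Over $X$ and $S$ we have $TM\cong2V_0$ and $\cL_1\cong\uR^2$. So there $V_k$ is the bundle of that name in \cite{Bla26}, and $W$ is its $V^{\mathbb{GW}}-TX$. The multiplicity $\kappa$ in \cite[Assumption 1]{Bla26} equals $1$, because part (3) of that assumption identifies $\mathcal O_M(\kappa D)$ with $\mathcal O_M(D)$.
\end{rem}

The obstruction is a moduli space $\cG$ of spheres meeting $D$ once, with a twisted stable framing. Adding a virtual bundle $E\to M$ to both sides of the framing gives a class
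\[
\GW_E\in\pi_0\big(S^{-W-E}\wedge\Sigma\fD X^{-E}\big),
\]
cf.\ Definition \ref{def:gw}. Blakey treats such twists as forms of one obstruction $\GW$. Accordingly, we say that \emph{$\GW$ vanishes} if $\GW_E=0$ for $E=-W$ and for $E=V_k$, $k\geq0$.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{Bla26}}]\label{thm:main}
Under Assumption \ref{assu}, the associated graded pieces of the weight filtration of $\fF^\Lambda$ are $\fD X^{-V_0}$ and $\fD S^{-V_k}$, $k\geq1$. If $\GW$ vanishes, the filtration splits:
\[
\fF^\Lambda\simeq\fD X^{-V_0}\vee\bigvee_{k\geq1}\fD S^{-V_k}.
\]
If $V_0$ and $W$ are stably trivial over $X$, the hypothesis is equivalent to the vanishing of the single element $\GW_0\in\pi_0(S^{-W}\wedge\Sigma\fD X_+)$.
\end{thm}

The last sentence covers all the examples in \cite[\S6]{Bla26} that use \eqref{eq:assu}. It also covers every pair with $n\leq3$, since spin bundles on a $3$-complex are stably trivial.

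\begin{warning}
The theorem in \cite{Bla26} names only $\GW_0$. Its proof uses the vanishing of every $\GW_{V_k}$, and calls these classes equivalent to $\GW_0$ \cite[\S\S1.1, 5.7.4]{Bla26}. For general $F_\nu$ they lie in different groups, and we found no argument there that $\GW_0=0$ makes the others vanish. The problem is that a null-bordism of $\cG$ in $S\times X$ need not carry paths along which to transport $E$.

We do not prove that implication either. If the hypothesis is read as ``$\GW_0=0$ and nothing else'', then the splitting is proved here only when $V_0$ and $W$ are stably trivial over $X$. Some twisted vanishing is necessary for the filtration to split, since $\GW_{V_0}$ is its first connecting map \cite[\S5.7]{Bla26}. The twist $-W$ does not occur in \cite{Bla26}. It replaces the descent of framings along collapsed circles in \cite[\S5.4]{Bla26}, on which we do not rely.
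\end{warning}

\subsection{Outline of the argument}
Consider Floer curves that meet $D$ once, at a fixed point of the domain. Apart from Floer breaking, their moduli space has one boundary face, where a sphere in $\cG$ bubbles off. We cap this face with a null-bordism of $\cG$. For the thimble, this splits the first step of the filtration. For the cylinder, it gives a map that raises weight by one and is an equivalence on graded pieces of positive weight. Composing these maps splits every step.

Thus we need neither the multiply marked and partially incident thimbles of \cite{Bla26} nor their three compactifications. We also need no flow-categorical model for cofibers or connecting maps, no homotopy between flow bimodules, and no spectral product.

The strategy has cohomological precedents. Ganatra--Pomerleano lift log PSS classes when a Gromov--Witten obstruction vanishes \cite{GP21}, and deduce degeneration from weight one by multiplicativity \cite[Corollary 1.7]{GP20}. Our cylinder map lifts multiplication by the Borman--Sheridan class; cylinders meeting $D$ are used by Pomerleano--Seidel \cite{PoS24}. The space $\cG$, its appearance as a boundary face, and the use of polar parts to frame it are Blakey's. Our inputs are Theorem \ref{thm:gp} and the foundations in Subsection \ref{sec:found}, which \cite{Bla26} also uses. No result proved in \cite{Bla26} enters the proof.

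\section{Cohomological background, after Ganatra--Pomerleano}
\subsection{Floer data}
We use the model of \cite[\S2]{GP20}. The class $[\omega]$ is dual to $D$, and $\omega|_X=d\theta$. Near $D=\{r=1\}$ we have $\theta=r\alpha$, where the Reeb flow of $\alpha$ rotates the fibers of $S$ with period $1$.

Fix an irrational slope $\lambda>0$ and a number $r_0\in(3/4,1)$ close to $1$. Let $h$ be a sharp convex smoothing of $\max(0,\lambda(r-r_0))$, extended by zero. The \emph{shell} is a thin neighborhood of a level $r=r_1$, with $r_0<r_1<1$, on which $h$ is linear. Let $H$ and $H'$ be small nondegenerate perturbations of $h$ and $2h$, unperturbed on the shell, whose flows preserve $D$.

An orbit $x$ either lies in $D$, or lies inside the shell and has a \emph{weight} $w(x)\geq0$, its winding number. In the second case
\[
\cA(x)=-\int x^*\theta+\int H(t,x(t))\,dt\approx-r_0w(x),
\]
and likewise for $H'$. The symbols $\approx$ and $\gtrsim$ allow errors that can be made arbitrarily small for fixed $\lambda$ and $r_0$.

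Almost complex structures are tame, preserve $TD$, have Nijenhuis tensor along $D$ with values in $TD$, and satisfy $dr\circ J=-\theta$ on the shell. Our domains have genus zero, one output (negative) end and at most two inputs. They carry a $1$-form $\beta$ with $d\beta\leq0$, equal to $dt$ or $2dt$ on each end. Floer's equation is $(du-X_K)^{0,1}=0$. Here $K$ is a small perturbation of $h\beta$, equal to $h\beta$ on the shell and to $H\,dt$ or $H'dt$ on the ends, and $X_K$ is tangent to $D$.

A solution not contained in $D$ meets it positively. A nonconstant holomorphic sphere $v$ has $v\cdot D=\int v^*\omega\geq1$.

\subsection{Energy}
The energy $\Etop(u)=\int u^*\omega-d(u^*K)$ is $\gtrsim0$ on every subdomain. If the output $x$ and the inputs $y$ lie in $X$, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\Etop(u)=u\cdot D+\cA(x)-\sum_y\cA(y).
\end{equation}
Since $r_0>3/4$ and weights are integers, it follows that
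\begin{equation}\label{eq:weight}
w(x)\leq u\cdot D+\sum_yw(y)\qquad\text{if }u\cdot D\in\{0,1\}.
\end{equation}
The next lemma is a form of the integrated maximum principle, cf.\ \cite[Lemma 7.2]{AS10} and \cite[Lemma 4.14]{GP21}.

\begin{lem}\label{lem:break}
Consider solutions with $u\cdot D\leq1$, output $x\subset X$, and at most one input $y\subset X$. Put $w(y)=0$ if there is no input. If $\lambda>w(y)+2$, no Gromov--Floer limit of such solutions breaks along an orbit in $D$. This remains true if a neck of the domain is stretched.
\end{lem}

\begin{proof}
Let $u'$ be a component of the limit whose output $x'$ lies in $X$. We may assume $r_1$ is a regular value of $r\circ u'$. Let $\Sigma'$ be the complement of $\{r\circ u'>r_1\}$. On the shell, $\theta(X_h)-h=\lambda r_0$. Hence
\[
\Etop(u'|_{\Sigma'})=\cA(x')-\sum_{y'\subset X}\cA(y')+\int_{\partial\Sigma'}\theta(du'-X_h\otimes\beta)+\lambda r_0\int_{\partial\Sigma'}\beta,
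\]
where $y'$ runs over the inputs of $u'$ in $X$. By Floer's equation and $dr\circ J=-\theta$, the first integrand is the outward derivative of $r\circ u'$, so it is nonnegative. By Stokes' theorem on the complement of $\Sigma'$ and $d\beta\leq0$, the last integral is at least the number of inputs of $u'$ in $D$.

Sum over the components that can be reached from $x$ without crossing an orbit in $D$. The intermediate actions cancel, $-\cA(y)\gtrsim0$, and everything omitted has energy $\gtrsim0$. So if some orbit lies in $D$, the total energy is $\gtrsim\cA(x)+\lambda r_0$. Then \eqref{eq:energy} gives $1+r_0w(y)\gtrsim\lambda r_0$, contrary to the hypothesis.
\end{proof}

\subsection{The low-energy log PSS morphism}
By \eqref{eq:weight}, weight filters the Floer complex of $X$. Let $HF_k$ be the integral cohomology of the weight $k$ subquotient. This is a local Floer cohomology, and continuation maps identify it for all slopes greater than $k$. We suppress degree shifts.

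\begin{thm}[{\cite[Theorem 1.1 and \S3.3]{GP20}}]\label{thm:gp}
There is a weight-preserving ring isomorphism
\[
\mathrm{LePSS}:H^*(X)\oplus\bigoplus_{k\geq1}H^*(S)\,\mathbf t^k\longrightarrow\bigoplus_{k\geq0}HF_k,
\]
with the cup product on the left and the pair-of-pants product on the right. In weight $0$ it counts thimbles in $X$ whose value at a marked point lies on a stable manifold of a Morse function on $X$. In weight $1$ it counts thimbles that meet $D$ only at the marked point, transversely, with normal direction on a stable manifold in $S$.
\end{thm}

\section{Brief review of Floer homotopy}
\subsection{Foundations}\label{sec:found}
We use three standard facts. ``Canonical'' means unique up to a contractible choice. Let $\overline X$ be the real oriented blow-up of $M$ along $D$, so that $\partial\overline X=S$.

\smallskip\noindent\textbf{(F1) Flow categories} \cite{CJS95}, \cite[Theorem 1.6, Proposition 1.10]{AB24}. A finite framed flow category has a virtual vector space $I_x$ for each object. It has compact manifolds with corners $\bF(y,x)$, with faces $\bF(y,z)\times\bF(z,x)$, and compatible framings $T\bF(y,x)+\uR+I_x\cong I_y$. It determines a finite spectrum with cells $S^{I_x}$.

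A framed bimodule consists of compact manifolds with corners $\cN(y,x)$, whose faces are given by breaking at either end, and compatible framings $T\cN(y,x)+I_x\cong I_y$. It determines a map of spectra. On homology this map counts the zero-dimensional $\cN(y,x)$.

\smallskip\noindent\textbf{(F2) Morse theory} \cite{CJS95,Bon24}. Let $Y$ be $S$ or $\overline X$, with a Morse function whose gradient points out of any boundary. Let $E\to Y$ be a virtual bundle. The Morse flow category with $I_a=E_a-T_aW^u(a)$ represents $(Y,\partial Y)^{E-TY}\simeq\fD Y^{-E}$.

In particular, let $\cN(x)$ be compact manifolds with faces $\cN(z)\times\bF(z,x)$, compatible maps $e$ to the interior of $Y$, and compatible framings $T\cN(x)+I_x\cong e^*E$. For generic Morse data the fiber products $\overline W{}^s(a)\times_Y\cN(x)$ form a bimodule. They therefore define a map from $\fD Y^{-E}$ to the spectrum of $\bF$.

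\smallskip\noindent\textbf{(F3) Gluing} \cite[\S\S6--7]{Lar21}, \cite[\S8]{PS24a}, \cite[\S6]{PS24b}; for interior nodes, \cite[Parts 3--4]{FOOO12}. Suppose that every component of every curve in a compactified moduli space is regular, that there are no automorphisms, and that the matching conditions are transverse. Retain the gluing angle at each interior node. Then the space is a smooth manifold with corners, with inverse neck lengths as corner coordinates, and evaluation maps are smooth. Its tangent bundle is the index bundle modulo reparametrizations, compatibly with linear gluing. Collar directions correspond to translations of the components that split off.

\subsection{Index bundles}
To each linearized operator we add a Cauchy--Riemann operator on $\uC^d\oplus\cL_m$ with fixed constant asymptotics, and we subtract its index again. That bundle has the same form as the right side of \eqref{eq:assu}, with $\uR^{d+1}$ in place of $\Lambda$. So each computation below is done for $\Lambda$ and for $\uR^{d+1}$, and we record the difference in terms of $V_0$. Cauchy--Riemann operators with fixed asymptotics and boundary conditions form a convex set, so we may deform them freely.

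For an orbit $x\subset X$, its \emph{cap} is an operator on $x^*V_0\otimes\C$ over $[0,\infty)\times S^1$, with boundary condition $x^*V_0$ and the asymptotic operator of $x$. Let $I_x$ be its index. For a point $y\in M$, put $I_y=V_0|_y$. All our framings come from two canonical isomorphisms.

\smallskip\noindent\textbf{(R) Retraction.} Let $u:C\to M$ be a half-cylinder asymptotic to an orbit $y$, or a disk sending a base point to $y$. Retracting $C$ identifies $u^*V_0$ with the pullback of $y^*V_0$. So the index on $u^*V_0\otimes\C$, with boundary condition $u^*V_0$, is $I_y$. For the disk, the kernel consists of the real constants and the cokernel is zero.

\smallskip\noindent\textbf{(P) Polar parts.} Suppose $u$ meets $D$ only at a point $z_*$, transversely and positively. Fix a holomorphic coordinate $\zeta$ centered there. After a canonical deformation near $z_*$, the section $u^*s_D$ identifies $u^*\cL_1$ with $\mathcal O(z_*)$, and the operator is $\overline\partial$ near $z_*$.

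Sections of $u^*(F\otimes_\R\cL_l)$ are then sections of $u^*F\otimes\C$ with a pole of order at most $l$, or a zero of order at least $-l$ if $l<0$. Taking the $|l|$ relevant Laurent coefficients shows that the index changes by $2lF|_{u(z_*)}$. The constraint $u(z_*)\in D$ subtracts the normal line of $D$, which is trivialized by $\partial_\zeta u(z_*)$. By \eqref{eq:assu}, the constrained index on $u^*TM$ is therefore
\[
\ind(u^*V_0\otimes\C)+W|_{u(z_*)}.
\]
Multiplying $\zeta$ by a positive number changes this by a canonical homotopy.

\subsection{Twisted spectral symplectic cohomology}
Let $\bF(y,x)$ be the compactified space of Floer trajectories in $X$ with input $y$ and output $x$. Gluing on the cap of $x$ and applying (R) gives $T\bF(y,x)+\uR+I_x\cong I_y$. The colimit of the resulting spectra under continuation is $\fF^\Lambda$. Gluing a dual cap at $y$ to both sides gives the framing in the form used in \cite[\S3.2]{Bla26}. As there, the spin structure gives $H_*(\fF^\Lambda)\cong SH^{n-*}(X)$.

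For $j\geq0$, replace $I_x$ by
\[
I^j_x=I_x+jW|_{x(0)},
\]
and transport $W$ along $u(\R\times\{0\})$. Since $W$ is oriented, this only shifts the Floer complex. Let $\fF^j_k$ be the finite spectrum defined by the orbits of weight at most $k$. For slopes greater than $k$, continuation maps are isomorphisms on $HF_0,\dots,HF_k$, hence equivalences on $\fF^j_k$. We may therefore increase $\lambda$ whenever we wish, and $\fF^\Lambda=\varinjlim_k\fF^0_k$.

\section{Curves meeting the divisor once}
\subsection{Enhanced spheres}\label{sec:spheres}
Fix a generic almost complex structure $J_*$. Let $\cG$ be the space of $J_*$-holomorphic maps $v:\C P^1\to M$ with $v\cdot D=1$ and $v^{-1}(D)=\{\infty\}$, modulo multiplication of the coordinate $\xi$ by positive reals. These spheres are simple, so $\cG$ is a manifold \cite[\S6]{CM07}. Let $p(v)\in S$ be the direction of the normal derivative at $\infty$ in the coordinate $1/\xi$, and let $q(v)=v(0)\in X$.

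The map $q$ is proper. Indeed, suppose $v_i(0)$ converges in $X$. The stable limit has exactly one nonconstant component, because its degree is $1$. A constant component would have to carry both marked points, but their images are distinct.

To frame $\cG$, put
\[
\delta(v)=\ind(v^*V_0\otimes\C)-(V_0\otimes\C)|_{v(0)}.
\]
Glue $v$ at $0$ to the center of a constant disk. The resulting disk has index $V_0|_{v(0)}+\delta(v)$ by linear gluing. It has index $V_0|_{v(0)}$ by (R), applied with a base point on the boundary. This trivializes $\delta(v)$, and (P) then gives
\begin{equation}\label{eq:G}
T\cG+\uR\cong p^*W+q^*TX.
\end{equation}
Transporting a virtual bundle $E\to M$ along the ray $v([0,\infty])$ turns this into
\begin{equation}\label{eq:GE}
T\cG+\uR\cong p^*(W+E)+q^*(TX-E).
\end{equation}
By Atiyah duality for $\overline X$ and the Pontryagin--Thom theorem, $\pi_0(S^{-W-E}\wedge\Sigma\fD X^{-E})$ is the bordism group of manifolds with a proper map to $S\times X$ and a framing of the form \eqref{eq:GE}.

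\begin{defin}\label{def:gw}
The class of $(p,q):\cG\to S\times X$ in this group is $\GW_E$.
\end{defin}

A generic path of almost complex structures gives a proper framed bordism, so $\GW_E$ does not depend on $J_*$.

\begin{rem}
In \cite[\S5.2]{Bla26}, the framing is obtained by gluing a disk of opposite degree at $\infty$. Taking polar parts on that disk and sliding it along the ray to $0$ gives \eqref{eq:G}, up to an automorphism of $W$ over $S$. Such an automorphism acts invertibly on the bordism group, so it does not affect vanishing.
\end{rem}

\begin{lem}\label{lem:trivial}
If $E$ is stably trivial over $X$, then $\GW_E=0$ if and only if $\GW_0=0$.
\end{lem}

\begin{proof}
A stable trivialization of $E$ over $\overline X\simeq X$ identifies the two bordism groups. The ray lifts to a path in $\overline X$ from $q(v)$ to $p(v)$. For the trivial connection, transport along this path is the identity, so the two classes correspond.
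\end{proof}

\subsection{Marked thimbles and cylinders}
We treat two domains at once. The \emph{cylinder} is $\R\times S^1$, with $H$ at the input $y$ and $H'$ at the output $x$. The \emph{thimble} is $(\R\times S^1)\cup\{+\infty\}$, with $H$ at the output $x$. For the thimble, $y$ denotes the unconstrained point $u(+\infty)$, and $w(y)=0$.

Mark the point $z_*=(0,\frac12)$, with its standard coordinate $\zeta$. Take $\beta=0$, $K=0$ and $J=J_*$ near $z_*$. Let $\cM^0$ be the space of solutions that avoid $D$, with the map $e(u)=u(z_*)\in X$. Let $\cM^1$ be the space of solutions that meet $D$ only at $z_*$, transversely. On $\cM^1$, let $e(u)\in S$ be the normal direction of $\partial_\zeta u(z_*)$.

\begin{prop}\label{prop:moduli}
Let $\lambda>w(y)+2$ and $i\in\{0,1\}$, and choose generic data.
\begin{enumerate}
\item $\cM^i$ is empty unless $w(x)\leq w(y)+i$.
\item $\cM^i$ compactifies to a manifold with corners, which we denote by the same symbol. Its faces are given by Floer breaking in $X$ and, for $i=1$, by one further face $\cM^0\times_X\cG$. The map $e$ extends, and equals $p$ on that face.
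\item There are framings
\begin{equation}\label{eq:M}
T\cM^i+I_x\cong I_y+i\,e^*W.
\end{equation}
They restrict to product framings on all faces, with \eqref{eq:G} on the factor $\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \eqref{eq:weight}.

For (2), take a Gromov--Floer limit in $M$. All its orbits lie in $X$, by Lemma \ref{lem:break}. The intersection numbers of its components with $D$ are nonnegative and sum to $i$, and each nonconstant sphere contributes at least $1$. So either there is no sphere, or $i=1$, there is one sphere of degree $1$, and all other components lie in $X$. In the second case the sphere is attached at a point of $X$, so it meets $D$ once, transversely.

A positive intersection persists in the approximating curves. It must therefore be the limit of the marked point. Thus the sphere, if present, is attached at $z_*$, and the other Floer components avoid $D$.

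Every component that occurs meets $X$, and the spheres are simple. So generic data make all components and incidence conditions transverse \cite[\S6]{CM07}, and (F3) applies. A sphere is glued in by $\zeta\xi=\epsilon$. Retaining the angle of $\epsilon$ is the same as taking $\epsilon>0$ and dividing spheres only by positive scalings. This gives the face $\cM^0\times_X\cG$. The coordinates $\zeta$ and $1/\xi$ differ by a positive factor, so $e$ extends by $p$.

For (3), glue the cap of $x$ to $u$, obtaining a half-cylinder or disk $C$. Apply (P) if $i=1$, and then apply (R). This gives \eqref{eq:M}. It is compatible with Floer breaking, because (P) is local at $z_*$ and a retraction can be performed in stages.

On the remaining face, (P) for $u\#v$ agrees with (P) for $v$, again because $\zeta=\epsilon/\xi$. After removing polar parts, linear gluing reads
\[
\ind\big(C,(u\#v)^*V_0\otimes\C\big)\cong\ind\big(C,u^*V_0\otimes\C\big)+\delta(v).
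\]
By (R) both indices are $I_y$, so we obtain a trivialization of $\delta(v)$. We must show that it is the one from Subsection \ref{sec:spheres}.

This statement involves only real bundles on $C$ and on $\C P^1$, identified at the node. So we may slide the node along $(-\infty,0]\times\{\frac12\}$ to $\partial C$, using parallel transport. In the limit, a disk with constant bundle, carrying the sphere, splits off at a boundary node. There we perform (R) by first retracting this disk and its sphere to the boundary node. That step is exactly the trivialization of Subsection \ref{sec:spheres}. This homotopy is canonical, so it can be chosen compatibly with Floer breaking by induction over the strata.
\end{proof}

\subsection{Low-energy counts}
Call a curve in $\cM^i$ \emph{low-energy} if $w(x)=w(y)+i$. By Proposition \ref{prop:moduli}(1), these curves have no sphere face, and they break only along trajectories that preserve weight. We count the rigid ones with the signs given by \eqref{eq:M}.

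\begin{lem}\label{lem:low}
Low-energy thimbles in $\cM^0$ and $\cM^1$, constrained by stable manifolds, induce isomorphisms $H^*(X)\to HF_0$ and $H^*(S)\to HF_1$. For $1\leq k<\lambda-2$, low-energy cylinders in $\cM^1$ induce an isomorphism $HF_k\to HF_{k+1}$.
\end{lem}

\begin{proof}
We first compare our signs with the usual ones. Step (P) respects complex orientations. Step (R) respects the usual orientations exactly when it carries the spin structure on $x^*\Lambda$ to that on $y^*\Lambda$. The failure of this is measured by evaluating on $u$ the relative class
\[
w_2(\Lambda)\in H^2(M,X;\Z/2)\cong H^0(D;\Z/2).
\]
So the signs agree for curves in $X$. For curves in $\cM^1$ they differ by a sign that depends only on the component of $D$ that is met. Regard this sign as a unit $\chi\in H^0(S)$. The thimble counts are then $a\mapsto\mathrm{LePSS}(a)$ and $a\mapsto\mathrm{LePSS}(\chi a\,\mathbf t)$, which are isomorphisms by Theorem \ref{thm:gp}.

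For the cylinder, deform the data to those obtained by gluing a marked thimble into one input of a pair of pants. Then let the length of this neck tend to infinity. Lemma \ref{lem:break} excludes orbits in $D$ throughout this family. A sphere bubble would leave all other components in $X$, which forces $w(x)\leq w(y)$, so none occurs.

At infinite length we find a thimble in $\cM^1$ and a pair of pants in $X$. By \eqref{eq:weight}, the orbit between them has weight $1$, and every trajectory that splits off preserves weight. The family thus gives a chain homotopy from the cylinder count to the product with $\mathrm{LePSS}(\chi\mathbf t)$. By Theorem \ref{thm:gp}, this product corresponds to $a\,\mathbf t^k\mapsto\chi a\,\mathbf t^{k+1}$, which is bijective for $k\geq1$.
\end{proof}

\section{The splitting}
\subsection{Capping the sphere face}
\begin{prop}\label{prop:cap}
Let $j\geq0$ and $k\geq1$.
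\begin{enumerate}
\item If $\GW_{V_j}=0$, there is a map $\fD S^{-V_{j+1}}\to\fF^j_1$. On chains, its weight $1$ part is the low-energy thimble count.
\item If $\GW_{-W}=0$, there is a map $\fF^{j+1}_k\to\fF^j_{k+1}$. On chains it raises weight by at most $1$, and the part that raises weight by $1$ is the low-energy cylinder count.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\lambda>k+2$. Use the thimble and $E=V_j$ for (1), and the cylinder and $E=-W$ for (2).

By hypothesis $\cG$ bounds a manifold $Z$ over which the proper map $(p,q)$ and the framing extend:
\begin{equation}\label{eq:Z}
TZ\cong p^*(W+E)+q^*(TX-E).
\end{equation}
Perturb $q$ relative to $\partial Z$ so that it is transverse to $e$ on the finitely many strata of the spaces $\cM^0$. Define
\[
\cN=\cM^1\cup_{\cM^0\times_X\cG}\big(\cM^0\times_XZ\big).
\]
We glue using collars compatible with Floer breaking, chosen by induction over the strata \cite{Lau00}. The summand $\uR$ in \eqref{eq:GE} is taken to point out of one piece and into the other. The space $\cN$ is compact because $q$ is proper, and its only faces are given by Floer breaking. It is empty if $w(x)>w(y)+1$. It equals $\cM^1$ if $w(x)=w(y)+1$.

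It remains to frame $\cN$. Choose an embedded path $\gamma$ from $z_*$ to $+\infty$ that starts along $\{\zeta>0\}$ and eventually follows $\R\times\{0\}$. When a sphere $v$ forms at $z_*$, the initial part of the image of $\gamma$ converges to the ray $v([0,\infty])$. So on the sphere face, transporting $E$ along $\gamma$ converts \eqref{eq:G} into \eqref{eq:GE}. By Proposition \ref{prop:moduli}(3), the framings constructed below on the two pieces therefore agree on their common face. In both cases we first add $jW$ to both sides of \eqref{eq:M}, transporting it along $\R\times\{0\}$.

(1) Transport $V_j$ along $\gamma$ to $z_*$. This gives $T\cM^i+I^j_x\cong e^*V_{j+i}$. On $\cM^0\times_XZ$ we have $e=q$, so \eqref{eq:Z} gives
\[
T(\cM^0\times_XZ)+I^j_x\cong q^*V_j+TZ-q^*TX\cong p^*V_{j+1}.
\]
The maps $e$ on $\cM^1$ and $p$ on $\cM^0\times_XZ$ combine to a map $\cN\to S$. Now apply (F2).

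(2) On $\cM^1$ we have $T\cM^1+I^j_x\cong I^j_y+e^*W$. Here \eqref{eq:Z} reads $TZ\cong q^*(TX+W)$, so also
\[
T(\cM^0\times_XZ)+I^j_x\cong I^j_y+e^*W.
\]
On both pieces, transport $W$ along $\gamma$ from $z_*$ to $y(0)$. This gives $T\cN+I^j_x\cong I^{j+1}_y$. It is compatible with breaking at the input, because $\gamma$ follows $\R\times\{0\}$ there. Now apply (F1).
\end{proof}

\subsection{Putting the pieces together}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2), the thimbles in $\cM^0$ define a map $\sigma_0:\fD X^{-V_0}\to\fF^0_0$. It is a homology isomorphism by Lemma \ref{lem:low}.

Suppose that $\GW$ vanishes. For $k\geq1$, compose the maps of Proposition \ref{prop:cap}:
\[
\sigma_k:\fD S^{-V_k}\longrightarrow\fF^{k-1}_1\longrightarrow\fF^{k-2}_2\longrightarrow\cdots\longrightarrow\fF^0_k.
\]
After projection to $\fF^0_k/\fF^0_{k-1}$, this induces on homology the composite
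\[
H^*(S)\to HF_1\to HF_2\to\cdots\to HF_k
\]
of the isomorphisms in Lemma \ref{lem:low}. By induction and the five lemma,
\[
\sigma_0\vee\cdots\vee\sigma_k:\fD X^{-V_0}\vee\bigvee_{l=1}^k\fD S^{-V_l}\longrightarrow\fF^0_k
\]
is a homology isomorphism of finite spectra, hence an equivalence. The colimit over $k$ is the required splitting.

Without any hypothesis on $\GW$, the low-energy spaces have no sphere face to cap. With the same framings, they define maps
\[
\fD S^{-V_k}\to\fF^{k-1}_1/\fF^{k-1}_0\to\cdots\to\fF^0_k/\fF^0_{k-1}.
\]
These are equivalences by Lemma \ref{lem:low}. Together with $\sigma_0$, they identify the associated graded. The last sentence of the theorem follows from Lemma \ref{lem:trivial}.
\end{proof}

\end{document}
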